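\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\C{\mathcal{C}}
\def\bP{\mathbb{P}}
\DeclareMathOperator{\capa}{cap}

\begin{document}
\title{\bf Greedy extraction of subsets maximizing capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asselah and Schapira showed that every finite union of balls of radius $r$ in $\Z^d$, $d\ge 3$, has a subfamily whose capacity is comparable both to that of the whole union and to $r^{d-2}$ times its number of balls. We give a short deterministic proof, modelled on the Vitali covering lemma. It needs only the last passage decomposition and the order of the capacity of one ball.\\

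MSC 2020 \emph{subject classifications.} Primary 60G50, 31C20.
\end{abstract}

\begin{center}
Nous donnons une preuve courte et déterministe du théorème d'extraction d'Asselah et Schapira pour la capacité d'une réunion de boules de $\Z^d$. Inspirée du lemme de recouvrement de Vitali, elle n'utilise que la décomposition au dernier passage et l'ordre de grandeur de la capacité d'une boule.

\emph{Mots clés.} Capacité; lemme de recouvrement; marche aléatoire.
\end{center}

\section{Introduction}\label{sec-intro}
The subject of this note is an extraction theorem for the {\it capacity} of simple random walk $\{S_n\}_{n\ge 0}$ on $\Z^d$, where $d\ge 3$. Write $\bP_x$ for the law of the walk with $S_0=x$. For a finite set $A\subset \Z^d$, let $H_A:=\inf\{n\ge 0: S_n\in A\}$ and $H_A^+:=\inf\{n\ge 1: S_n\in A\}$, and set
\begin{equation}\label{def-capa}
\capa(A):=\sum_{x\in A}\bP_x\big(H_A^+=\infty\big).
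\end{equation}
Balls are Euclidean and open: $B_r(x):=\{z\in\Z^d:\|z-x\|<r\}$. We abbreviate $B_r:=B_r(0)$ and $B_r(\C):=\bigcup_{x\in\C}B_r(x)$. Our aim is a short proof of the following result of Asselah and Schapira \cite[Theorem 1.1]{AS}.

\begin{theorem}\label{theo-main}
For each $d\ge 3$ there is a constant $\alpha>0$ with the following property. Whatever the radius $r\ge 1$, every finite set $\C\subset\Z^d$ contains a set $U$ for which
\begin{equation}\label{ineq-main}
(i)\quad \capa(B_r(U))\ge \alpha\, r^{d-2}|U|
\qquad\text{and}\qquad
(ii)\quad r^{d-2}|U|\ge \alpha\,\capa(B_r(\C)).
\end{equation}
\end{theorem}

We select balls one at a time. A new ball is accepted if, from each of its points, the walk hits the previously selected balls with probability at most $1/4$. It then adds at least half of its own capacity to the union, which gives $(i)$. When no ball can be accepted, each ball has {\it one} point from which the selected balls are hit with probability more than $1/4$. By translating the walk, we see that the selected balls with their radius tripled are hit with probability more than $1/4$ from {\it every} point of $B_r(\C)$. This gives $(ii)$.

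\begin{remark}
Since it uses a translation where one might expect Harnack's inequality, the argument applies to any symmetric transient walk on $\Z^d$, with $\capa(B_r)$ in place of $r^{d-2}$. It also handles balls of unequal radii. See Remarks~\ref{rem-walks} and~\ref{rem-radii}.
\end{remark}

\paragraph{Historical Account.}
Theorem~\ref{theo-main} was introduced in \cite{AS} to study covering and folding events for random walks. Sznitman applied it to random interlacements \cite[Lemma 1.2]{S21}, and Asselah, Schapira and Sousi obtained an analogue for branching capacity \cite[Corollary 1.8]{ASS23}.

The proof in \cite{AS} uses the probabilistic method. The set $\C$ is first thinned to a $4r$-separated set. An independent walk is then started from each remaining center, and the center is kept if its walk escapes. A lemma imported from \cite{AS17} compares the probability of this event with the equilibrium mass of the ball. Finally, the size of the random set is controlled by a variance bound, and its capacity by the variational formula and an estimate of the expected energy of the uniform measure on the spheres. None of these steps is needed below, and we know of no earlier deterministic proof.

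Several of our ingredients have antecedents. Greedy selection followed by tripling of the radii is the scheme of the finite Vitali covering lemma \cite[Lemma 7.3]{R}; see \cite{W} for a recent version concerning perimeter. The thinning step \cite[Lemma 2.1]{AS} follows this scheme too, but selects by distance, which does not give $(i)$. Placing each new charge where the potential of the earlier ones is small is the idea behind Leja sequences \cite{L}. The facts in Section~\ref{sec-prelim} are standard; in particular Lemma~\ref{lem-cap}(c) is a variant of the decomposition formula \cite[Proposition 1.6]{ASS19}. Our contribution is to combine selection by hitting probability with the translation argument.

Section~\ref{sec-prelim} derives the properties of capacity that we use, and Section~\ref{sec-proof} proves the theorem.

\section{Preliminaries on capacity}\label{sec-prelim}
For a finite set $A\subset \Z^d$ and $z\in\Z^d$, define the hitting probability and the (unnormalized) equilibrium measure by
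\[
h_A(z):=\bP_z(H_A<\infty),\qquad e_A(z):=\mathbf 1\{z\in A\}\,\bP_z(H_A^+=\infty).
\]
Thus $h_A=1$ on $A$, and $e_A$ has total mass $\capa(A)$. Let $G(z):=\sum_{n\ge0}\bP_0(S_n=z)$ be Green's function. The walk is transient, so summing over the time and place of its last visit to $A$ gives the last passage decomposition
\begin{equation}\label{last-passage}
h_A(z)=\sum_{y}G(y-z)\,e_A(y).
\end{equation}
Write $\langle f,g\rangle:=\sum_z f(z)g(z)$. Since $G$ is even, \eqref{last-passage} shows that for all finite $A$ and $B$,
\begin{equation}\label{symmetry}
\langle e_B,h_A\rangle=\langle e_A,h_B\rangle .
\end{equation}
The right-hand side is at most $\capa(A)$, and equals $\capa(A)$ when $A\subseteq B$.

\begin{lemma}\label{lem-cap}
Let $A,B\subset\Z^d$ be finite, and let $t\ge 0$.
\begin{itemize}
\item[(a)] $\capa(A\cup B)\le\capa(A)+\capa(B)$.
\item[(b)] If $h_A\ge t$ on $B$, then $\capa(A)\ge t\,\capa(B)$.
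\item[(c)] If $h_A\le t$ on $B$, then $\capa(A\cup B)\ge\capa(A)+(1-2t)\capa(B)$.
\end{itemize}
\end{lemma}

\begin{proof}
A larger set is harder to escape, so $e_{A\cup B}\le e_A$ on $A$ and $e_{A\cup B}\le e_B$ on $B$. This gives (a). For (b), we have $t\,\capa(B)\le\langle e_B,h_A\rangle\le\capa(A)$ by \eqref{symmetry}. For (c), note that pointwise
\[
e_{A\cup B}\cdot(h_A+h_B-1)\ \le\ e_A\,h_B+e_B\,h_A ,
\]
because the left-hand side equals $e_{A\cup B}\,h_B$ on $A$, equals $e_{A\cup B}\,h_A$ on $B$, and vanishes elsewhere. Summing over $\Z^d$ and using \eqref{symmetry} on both sides, we get
\[
\capa(A)+\capa(B)-\capa(A\cup B)\ \le\ 2\langle e_B,h_A\rangle\ \le\ 2t\,\capa(B).\qedhere
\]
\end{proof}

We also need the classical order of the capacity of a ball: there are $a,b>0$, depending only on $d$, such that
\begin{equation}\label{cap-ball}
a\,r^{d-2}\le\capa(B_r)\le b\,r^{d-2}\qquad\text{for all } r\ge1.
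\end{equation}
Indeed, $G(y)(1+\|y\|)^{d-2}$ is bounded above and below by positive constants \cite[Theorem 4.3.1]{LL}. A point $y$ charged by $e_{B_r}$ lies in $B_r$ and has a neighbor outside it, so $r\le 1+\|y\|\le 2r$. Hence \eqref{cap-ball} follows from $1=h_{B_r}(0)=\sum_y G(y)e_{B_r}(y)$.

\section{Proof of Theorem~\ref{theo-main}}\label{sec-proof}
Start from $U=\emptyset$. As long as there is some $x\in\C$ such that
\[
h_{B_r(U)}\le 1/4\quad\text{everywhere on }B_r(x),
\]
add one such $x$ to $U$. This point was not yet in $U$, since $h_{B_r(U)}=1$ on $U$. The procedure therefore stops, and from now on $U$ denotes the final set.

\underline{Proof of $(i)$}. By Lemma~\ref{lem-cap}(c) with $t=1/4$, each step increases the capacity of the union of the selected balls by at least $\frac12\capa(B_r)$. Hence
\begin{equation}\label{ineq-i}
\capa(B_r(U))\ \ge\ \tfrac12\,|U|\,\capa(B_r).
\end{equation}

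\underline{Proof of $(ii)$}. Let $x\in\C$ and $z\in B_r(x)$. Since the procedure has stopped, some $y\in B_r(x)$ satisfies $h_{B_r(U)}(y)>1/4$. Translating a walk started from $y$ by the vector $z-y$ produces a walk started from $z$. If the first walk hits $B_r(U)$, then the second hits $B_{3r}(U)$, because $\|z-y\|<2r$. Thus
\[
h_{B_{3r}(U)}(z)\ \ge\ h_{B_r(U)}(y)\ >\ 1/4 .
\]
So $h_{B_{3r}(U)}>1/4$ on all of $B_r(\C)$, and parts (b) and (a) of Lemma~\ref{lem-cap} give
\begin{equation}\label{ineq-ii}
\capa(B_r(\C))\ \le\ 4\,\capa(B_{3r}(U))\ \le\ 4\,|U|\,\capa(B_{3r}).
\end{equation}

By \eqref{cap-ball}, the bounds \eqref{ineq-i} and \eqref{ineq-ii} yield $(i)$ and $(ii)$ with $\alpha=\min\{a/2,\ 3^{2-d}/(4b)\}$. \qed

\begin{remark}\label{rem-walks}
The proofs of Lemma~\ref{lem-cap}, \eqref{ineq-i} and \eqref{ineq-ii} use only that the walk is transient and has i.i.d.\ symmetric steps. By comparing Euclidean volumes, a maximal $r$-separated subset of $B_{3r}$ has at most $7^d$ points, and the balls of radius $r$ around these points cover $B_{3r}$. So $\capa(B_{3r})\le 7^d\capa(B_r)$, by part (b) of the lemma with $t=1$ and part (a). Theorem~\ref{theo-main} therefore holds for every such walk, without any moment assumption, with $r^{d-2}$ replaced by $\capa(B_r)$ and $\alpha=7^{-d}/4$.
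\end{remark}

\begin{remark}\label{rem-radii}
Fix $t\in(0,1/2)$ and a finite family of balls of arbitrary radii, with union $\Lambda$. Examine the balls from largest to smallest, and keep a ball if $h_A\le t$ on it, where $A$ is the union of those kept so far. The kept balls $D_1,\dots,D_k$ are disjoint, and if $3D_i$ denotes $D_i$ with its radius tripled, then
\[
\capa\Big(\bigcup_{i}D_i\Big)\ge(1-2t)\sum_{i}\capa(D_i)
\qquad\text{and}\qquad
\capa\Big(\bigcup_{i}3D_i\Big)\ge t\,\capa(\Lambda).
\]
The proof is the one above: the translation step still applies, since a rejected ball is no larger than any ball kept before it.
\end{remark}

\end{document}
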